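\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,amscd}
\numberwithin{equation}{section}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\cO{\mathcal{O}}
\def\LL{\mathcal{L}}
\def\DD{\mathcal{D}}
\def\BB{\mathcal{B}}
\def\HH{\mathcal{H}}
\def\M{\mathcal{M}}
\def\MM{\mathrm{M}}
\def\ZZ{\mathbb{Z}}
\def\FF{\mathbb{F}}
\def\pic{\mathrm{Pic}}
\def\kum{\mathrm{Kum}}
\def\pf{\mathrm{Pf}}
\def\tr{\mathrm{tr}\,}
\def\ra{\rightarrow}
\def\lra{\longrightarrow}

\title{The Frobenius map, rank $2$ vector bundles and the linear system
$|2\Theta|$ in arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$ and a smooth
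projective curve $X$ over $k$, of arbitrary genus $g\geq 2$. Let $\MM_X$ be the
moduli space of semi-stable rank $2$ bundles on $X$ with trivial determinant. The
theta divisor of a bundle defines a morphism $D$ from $\MM_X$ to the linear system
$|2\Theta|\cong\mathbb{P}^{2^g-1}$ on $\pic^{g-1}(X)$. The relative Frobenius
$F:X\ra X_1$ defines a rational map $V:E\mapsto F^*E$, the Verschiebung. We look for
$2^g$ forms of degree $p$ defining a rational map $\tilde V$ which completes the
diagram
\begin{equation}\label{diag}
\begin{CD}
\MM_{X_1} @>V>> \MM_X \\
@VDVV  @VVDV \\
|2\Theta_1| @>\tilde{V}>> |2\Theta|
\end{CD}
\end{equation}
We call such a system of forms a \emph{lifting} of $V$ (see section 2.1).

\bigskip

For $g=2$ the maps $D$ are isomorphisms, so a lifting exists and the problem is to
identify it. For $p=2$ the four quadrics were computed by Laszlo and Pauly when the
Hasse-Witt invariant is $2$ \cite{lp1} or $1$ (\cite{lp2} Theorem 5.1), and by
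Ducrohet \cite{d1} when it is $0$. For $p=3$ Laszlo and Pauly showed that $\tilde V$
is the polar map of a copy of the Kummer surface $\kum_X$ (\cite{lp2} Theorem 6.1).
Ducrohet \cite{d2} treated general curves for $p=5,7$.

For $g\geq3$ existence is already a problem. Ducrohet \cite{d2} obtained a lifting for
non-hyperelliptic curves of genus $3$ and odd $p$; for $p=3$ and $X$ general it is the
polar map of a Coble quartic. For $p=2$ and $X$ ordinary without vanishing theta-null,
\cite{lp1} Proposition 3.1 gives quadrics which induce $V$ on the Kummer variety, a
subvariety of dimension $g$ of a moduli space of dimension $3g-3$. Recent work in
higher genus concerns the degree of $V$ rather than its equations (see \cite{zh} and
its references). A lifting would exist if $D$ were a projectively normal embedding.
Over $\mathbb{C}$ this holds for a generic curve \cite{abe}, but fails as soon as
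there is a vanishing theta-null \cite{be}. For hyperelliptic curves of genus
$g\geq 3$ the map $D$ is not even birational onto its image.

We construct a lifting, with no bound on the genus, in the following cases:
\begin{itemize}
\item[(1)] $p=2$ and $X$ is \emph{any} curve;
\item[(2)] $p$ is odd, and $X$ is hyperelliptic or has no theta-characteristic with
exactly two independent sections.
\end{itemize}
We also treat the remaining curves of genus $4$, so that a lifting exists for every
curve of genus $g\leq4$ in every characteristic.

\bigskip

Case (1) is our main result (Theorem \ref{char2}). It makes no assumption on the
Hasse-Witt invariant or on the theta-nulls. If all theta-characteristics have
$h^0\leq1$, the lifting is unique and is given by the complete system of quadrics
invariant under the group scheme $\ker(V:JX_1\ra JX)$. This is a single description,
valid in all genera, of the three systems found in \cite{lp1}, \cite{lp2} and
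\cite{d1}. It also shows that the explicit quadrics of \cite{lp1} compute $V$ on the
whole moduli space. The proof uses no degeneration. It rests on the fact that in
characteristic $2$ the Frobenius pull-back of $E$ is a subquotient of $E\otimes E$.

\bigskip

In case (2) we expand theta functions of rank $p$ along the direct sums of line
bundles (Theorem \ref{odd}). For $p=3$ we then extend the polar description of
\cite{lp2} to arbitrary genus: $\tilde V$ can be taken to be the polar map of a
quartic hypersurface containing a copy of the Kummer variety $\kum_X$. The $2^{2g}$
singular points of this copy come from Frobenius-destabilized bundles (Theorem
\ref{char3}).

\bigskip

One case is left open: $p$ is odd and $X$ is a non-hyperelliptic curve of genus
$g\geq5$ having a theta-characteristic with $h^0=2$.

\section{Preliminaries on theta functions}

In this section $C$ is a smooth projective curve of genus $g\geq2$ over $k$; later it
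will be $X$ or $X_1$. We write $\omega$ for its canonical bundle, $J$ for its Jacobian
and $\Theta$ for the theta divisor in $P=\pic^{g-1}(C)$. The choice of a
theta-characteristic identifies $P$ with $J$ and makes $\Theta$ symmetric.

\subsection{Determinants and liftings}

For a family $\mathcal{F}$ of vector bundles with $\chi=0$, let $\theta(\mathcal F)$
be the canonical section of the inverse of the determinant of cohomology. It vanishes
exactly where $h^0\neq0$. It is multiplicative in exact sequences of such families and
invariant under Serre duality.

Let $\M$ be the stack of rank $2$ bundles with trivialized determinant and $\LL$ its
determinant line bundle. Let $\BB_n$ be the stack of bundles of rank $n$ and degree
$n(g-1)$, and $\DD$ the inverse of the determinant of cohomology on $\BB_n$. These
stacks are smooth and irreducible, as are the stacks of bundles with any fixed
determinant (see e.g. \cite{ho}). Regular functions on $\M$ are constant. Hence the
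isomorphisms of line bundles used below are unique up to scalars independent of
$E\in\M$, and we omit these scalars.

The section $\theta(E\otimes G)$ on $\M\times\BB_n$ belongs to
$\LL^n\boxtimes\DD^2$. For fixed $G$ we denote it by $\theta_G\in H^0(\M,\LL^n)$. In a
basis $\{\vartheta_\sigma\}$ of $H^0(P,2\Theta)$ we write
$$\theta(E\otimes L)=\sum_\sigma v_\sigma(E)\,\vartheta_\sigma(L).$$
This section is nonzero if and only if $E$ is semi-stable (\cite{ray} section 1), and
the $v_\sigma(E)$ are the coordinates of $D(E)$. Let
$$A_n\subset H^0(\M,\LL^n)$$
be the image of the forms of degree $n$ in the $v_\sigma$. It is spanned by the
$\theta_G$ with $G=L_1\oplus\dots\oplus L_n$ and $L_j\in P$. A linear form $\ell$ on
$H^0(\M,\LL^n)$ is a finite combination of evaluations at semi-stable bundles, and it
defines a section $s_\ell(G)=\ell(\theta_G)$ of $\DD^2$ over $\BB_n$.

\bigskip

For $L\in\pic^{g-1}(X)$ the bundle $F_*L$ on $X_1$ lies in $\BB_p$. For $E$ on $X_1$
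the projection formula gives
\begin{equation}\label{phi}
\theta(F^*E\otimes L)=\theta(E\otimes F_*L)=\sum_\sigma\varphi_\sigma(E)\,
\vartheta_\sigma(L),\qquad \varphi_\sigma\in H^0(\M,\LL^p).
\end{equation}
Thus $\varphi=(\varphi_\sigma)$ defines $D\circ V$. A \emph{lifting} is a system
$f=(f_\sigma)$ of forms of degree $p$ on $|2\Theta_1|$ with
$f_\sigma(v(E))=\varphi_\sigma(E)$ for all $E$. It exists if and only if all
$\varphi_\sigma$ lie in $A_p$. The map $\tilde V$ defined by $f$ then makes
\eqref{diag} commute, and $f$ vanishes at $D(E)$ exactly when $F^*E$ is not
semi-stable.

\subsection{Szeg\H{o} kernels}

The formulae of this section go back to Fay \cite{fay}; see also \cite{bb}. Suppose
$L\in P$ and $h^0(E\otimes L)=0$. For $x\neq y$ let
$$S_L(x,y):(E\otimes L\omega^{-1})_y\lra(E\otimes L)_x$$
send a vector to the value at $x$ of the unique section of $E\otimes L(y)$ having this
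vector as residue. The kernel $S_L$ has a simple pole along the diagonal, with residue
the identity. By the residue theorem, the kernel of the Serre dual of $E\otimes L$ is
$-{}^tS_L(y,x)$. For distinct points $x_1,\dots,x_r,y_1,\dots,y_r$, the cohomology of
$E\otimes L(\sum y_b-\sum x_a)$ is computed by the block matrix $(S_L(x_a,y_b))$. Hence
\begin{equation}\label{fay}
\theta\bigl(E\otimes L(\textstyle\sum y_b-\sum x_a)\bigr)=
\theta(E\otimes L)\,\det\bigl(S_L(x_a,y_b)\bigr).
\end{equation}

Next let $L_1,\dots,L_n\in P$. A \emph{graph} $\Gamma$ is a list of arrows
$i_a\ra j_a$, $1\leq a\leq m$, with $i_a\neq j_a$ in $\{1,\dots,n\}$. Choose distinct
points $x_a\in C$ and vectors $t_a\in(L_{i_a}L_{j_a}^{-1}\omega^{-1})_{x_a}$. Let
$G(t)$ be the sheaf of rational sections $(s_1,\dots,s_n)$ of $\bigoplus L_j$ which
are regular except for simple poles of $s_{i_a}$ at $x_a$, subject to
$$\mathrm{Res}_{x_a}s_{i_a}=t_a\,s_{j_a}(x_a).$$
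This is a family in $\BB_n$ with determinant $\bigotimes L_j$, and
$G(0)=\bigoplus L_j$. Its derivative in the direction $t_a$ is the class
$\eta_a\in H^1(L_{i_a}L_{j_a}^{-1})$ dual to evaluation at $x_a$. Such classes span
these cohomology groups, and the variations of the $L_j$ span the diagonal part of
$H^1(\mathrm{End}\,G(0))$. So with enough arrows and general points the map
$(L,t)\mapsto G(t)$ to $\BB_n$ is smooth at $(L,0)$, hence dominant. The same holds
with fixed determinant.

Taking the residues as unknowns for the sections of $E\otimes G(t)$, we get
\begin{equation}\label{det}
\theta(E\otimes G(t))=\prod_j\theta(E\otimes L_j)\cdot
\det\bigl(\delta_{ab}-t_aS_{ab}\bigr),
\end{equation}
where the $2\times2$ block $S_{ab}$ is $S_{L_{j_a}}(x_a,x_b)$ if $j_a=i_b$, and $0$
otherwise.

\subsection{The Verschiebung of the Jacobian}

Let $J_1$ be the Frobenius twist of $J$. The isogenies $F:J\ra J_1$ and $V:J_1\ra J$
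are dual to each other and $VF=[p]$. Put
$$K=\ker V,\qquad \Lambda=\cO(\ker F)=\cO_{J,0}/\mathfrak m^{[p]}.$$
Since $K$ and $\ker F$ are Cartier dual, $K$-modules are the same as
$\Lambda$-modules. Let $\Theta'\subset J$ be a translate of $\Theta$, with equation
$\theta'$. For $u\in J(k)$ let $\theta'_u\in\Lambda$ be the function
$a\mapsto\theta'(u+a)$, defined up to a unit.

\begin{lem}\label{fibre}
The $\Lambda$-module $H^0(J_1,V^*\Theta')$ is free of rank one. A section vanishes on
the scheme $V^{-1}(u)$ if and only if it is annihilated by $\theta'_u$.
\end{lem}

\begin{proof}
The sheaf of $\Lambda$-modules $V_*\cO_{J_1}$ is the direct image of the restriction
of the Poincar\'e bundle to $J\times\ker F$; this is how the duality between $K$ and
$\ker F$ is obtained (\cite{mum} section 15). Hence $V_*V^*\cO(\Theta')$ is the direct
image of the pull-back of $\cO(\Theta')$ under the addition map
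$J\times\ker F\ra J$. By base change its sections form the free module
$\Lambda\cdot\theta'(u+a)$. Restricting to $V^{-1}(u)$ amounts to fixing $u$.
\end{proof}

\section{Equations of $\tilde V$ in characteristic $2$}

Throughout this section $p=2$.

\begin{thm}\label{char2}
Let $X$ be any smooth projective curve of genus $g\geq2$.
\begin{enumerate}
\item The Verschiebung $V$ has a lifting by $2^g$ quadrics.
\item Suppose that $h^0(\kappa)\leq1$ for every theta-characteristic $\kappa$. Then the
lifting is unique, and its components form a basis of the space of quadrics on
$|2\Theta_1|$ invariant under $K=\ker(V:JX_1\ra JX)$.
\item If in addition $X$ is ordinary, then in the theta coordinates of \cite{lp1},
indexed by $K\cong(\ZZ/2\ZZ)^g$, the lifting is
$$f_\gamma(v)=\lambda_\gamma\sum_{h\in K/\langle\gamma\rangle}v_hv_{h+\gamma},
\qquad\lambda_\gamma\in k^*.$$
\end{enumerate}
\end{thm}

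We first find a large family of bundles $G$ for which $\theta_G$ is a quadric. We then
prove that this family is large enough to recover the $\varphi_\sigma$.

\subsection{Bundles with determinant $\omega(y-x)$}

\begin{prop}\label{pfaff}
Let $x_0\neq y_0$ be points of $C$ and let $\ell$ be a linear form vanishing on $A_2$.
Then $s_\ell$ vanishes on every family of rank $2$ bundles with determinant
$\omega(y_0-x_0)$, over a base which need not be reduced.
\end{prop}

\begin{proof}
The stack of such bundles is smooth and irreducible, so it suffices to prove that
$\theta_G\in A_2$ for general $G$. By section 2.2 we may take $G=G(t)$ with
$L_1=L(y_0-x_0)$ and $L_2=\omega L^{-1}$, with arrows $2\ra1$ at $x_1,\dots,x_r$ and
arrows $1\ra2$ at $y_1,\dots,y_r$, and with all parameters $t$ nonzero.

Put $S=(S_L(x_a,y_b))_{0\leq a,b\leq r}$. We view $s_1$ as a section of
$E\otimes L(y_0+\dots+y_r)$ vanishing at $x_0$. Using the determinant form of $E$, we
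view $s_2$ as a rational section of the Serre dual of $E\otimes L$. The values of $s_1$
at the $x_a$ are obtained from its residues by applying $S$, and the values of $s_2$ at
the $y_b$ by applying $-{}^tS$. Consider the alternating matrix
$$\mathbf M=\begin{pmatrix}U&S\\-{}^tS&U'\end{pmatrix},\qquad
\begin{array}{l}U=\mathrm{diag}(0,u_1\epsilon,\dots,u_r\epsilon),\\
U'=\mathrm{diag}(0,u'_1\epsilon,\dots,u'_r\epsilon),\end{array}\qquad
\epsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix},$$
where the $u_a,u'_b$ are, up to sign, the inverses of the parameters $t$. The equations
defining $H^0(E\otimes G)$ are given by the matrix $\mathbf M'$ obtained from
$\mathbf M$ by deleting the two columns of $x_0$ and the two rows of $y_0$. Therefore
$\theta_G=\theta_L^2\det\mathbf M'$.

Let $\pf$ be the principal Pfaffian of $\mathbf M$ on the blocks other than $x_0,y_0$.
Let $\pf_x$, $\pf_y$, $\pf_{xy}$ be the principal Pfaffians in which the block $x_0$,
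the block $y_0$, or both are put back. Then
$$\pm\det\mathbf M'=\pf_x\,\pf_y-\pf\cdot\pf_{xy}.$$
This is a universal identity for alternating matrices: taking the Schur complement of
the blocks other than $x_0,y_0$ reduces it to the formula for a $4\times4$ Pfaffian.

Finally expand each of the four Pfaffians in the $u_a,u'_b$. Up to sign, each nonzero
coefficient is the determinant of a square submatrix of $S$ made of whole blocks. By
\eqref{fay} its product with $\theta_L$ lies in $A_1$. Hence $\theta_G\in A_2$.
\end{proof}

\subsection{Wirtinger duality}

We identify $P$ with $J$ by a theta-characteristic. Let $\theta_1$ be the equation of
the twist $\Theta_1\subset J_1$, so that $F^*\theta_1=\theta^2$, and put
$W=H^0(J_1,2\Theta_1)$.

The symmetric classes $V^*\Theta$ and $2\Theta_1$ are algebraically equivalent, so they
differ by a $2$-torsion point of $\pic^0(J_1)$. The map $V^*$ on $\pic^0$ is $F$, which
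is bijective on $k$-points. Hence $2\Theta_1\sim V^*\Theta'$ for a translate $\Theta'$
of $\Theta$ by a $2$-torsion point, and Lemma \ref{fibre} applies to $W$. The group
scheme $K$ has no nontrivial character, because $\ker F$ has only one $k$-point. So a
line bundle has at most one $K$-linearization.

The section
$$\Omega(u,w)=\theta_1(u+w)\,\theta_1(u-w)\in W\otimes W$$
is semi-invariant under the diagonal action of the theta group. Since $W$ is an
irreducible representation of this group scheme \cite{sek}, $\Omega$ defines an
isomorphism $W^*\ra W$. It is $K$-linear, again because $K$ has no nontrivial
character. It identifies the linear forms on $|2\Theta_1|$ with their pull-backs under
the Kummer map $J_1\ra|2\Theta_1|$. In this way the space of quadrics is the $K$-module
$S^2W$.

\subsection{Two non-vanishing statements}

\begin{lem}\label{product}
Let $\kappa$ be a theta-characteristic of $C$. For general $x,y\in C$ the function
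$a\mapsto\theta(\kappa\otimes a)\,\theta(\kappa(y-x)\otimes a)$ is a nonzero element of
$\Lambda$.
\end{lem}

\begin{proof}
Let $h=h^0(\kappa)$. If $h=0$ both factors are units, so assume $h\geq1$. The graded
ring of $\Lambda$ is the quotient of $\mathrm{Sym}\,H^0(\omega)$ by the squares of the
linear forms. If $h^0(M)=r$, the local equation $\theta(M\otimes a)$ lies in
$\mathfrak m^r$, and its part of degree $r$ is the determinant of the multiplication
matrix $H^0(M)\otimes H^0(\omega M^{-1})\ra H^0(\omega)$ \cite{kempf}.

Let $s_1,\dots,s_h$ be a basis of $H^0(\kappa)$. Let $\Delta$ be the determinant of the
matrix of linear forms $(s_is_j)$, and $\Delta_{ij}$ its cofactors. For general $x,y$
we have $H^0(\kappa(y-x))=H^0(\kappa(-x))$ and $H^0(\kappa(x-y))=H^0(\kappa(-y))$. So
the part of degree $2h-1$ of our function is a nonzero multiple of
$$\Delta\cdot\sum_{i,j}s_i(x)s_j(y)\Delta_{ij}.$$
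It is therefore enough to show that $\Delta\,\Delta_{h1}$ is nonzero modulo squares.

Fix a point of $C$ and choose the $s_i$ with vanishing orders $o_1<\dots<o_h$ there.
Choose a basis $\{z_r\}$ of $H^0(\omega)$, indexed by the vanishing orders $r$, and
give $z_r$ the weight $r$. The term of lowest weight of $s_is_j$ is a nonzero multiple
of $z_{o_i+o_j}$. Keeping only these terms turns $\Delta\,\Delta_{h1}$ into a
combination, with nonzero coefficients, of the monomials
$$\prod_{i=1}^{h}z_{o_i+o_{\pi(i)}}\ \prod_{i=1}^{h-1}z_{o_i+o_{\pi'(i)}},$$
all of the same weight. Here $\pi$ is a permutation of $\{1,\dots,h\}$ and $\pi'$ is a
bijection from $\{1,\dots,h-1\}$ to $\{2,\dots,h\}$. By the rearrangement inequality,
the sum of the squares of the indices is maximal only when $\pi$ and $\pi'$ are
increasing. The corresponding monomial
$$z_{2o_1}\,z_{o_1+o_2}\,z_{2o_2}\cdots z_{o_{h-1}+o_h}\,z_{2o_h}$$
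thus occurs exactly once. Its indices are distinct, so it is nonzero modulo squares.
\end{proof}

For $x\neq y$ let $T_{x,y}\subset P$ be the finite non-reduced scheme of square roots of
$\omega(y-x)$.

\begin{prop}\label{inj}
Let $\psi\in H^0(P,2\Theta)$. If $\theta^2\psi$ vanishes on all the schemes $T_{x,y}$,
then $\psi=0$.
\end{prop}

\begin{proof}
We have $T_{x,y}=F^{-1}V^{-1}(\delta)$ with $\delta=\cO(y-x)$. The group scheme
$\ker F$ acts on $\cO(2\Theta)=F^*\cO(\Theta_1)$, fixes $\theta^2$ and preserves
$T_{x,y}$. So it acts on the space of all $\psi$ satisfying the hypothesis. Suppose
that this space is nonzero. As $\ker F$ is commutative, the space contains an
eigenvector. An eigenvector descends to $J_1$, so it has the form
$F^*\theta_1(\,\cdot+b)$ with $b\in J_1(k)$ and $Vb=0$.

Since $F$ is faithfully flat, $\theta_1(u)\theta_1(u+b)$ vanishes on $V^{-1}(\delta)$.
Choose $w$ with $2w=b$ and put $c=Vw$, a $2$-torsion point of $J$. Then
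$\Omega_w=\Omega(\cdot,w)\in W$ vanishes on $V^{-1}(c+\delta)$. By Lemma \ref{fibre} it
is annihilated by $\theta'_{c+\delta}$.

We now compute the annihilator of $\Omega_w$ in $\Lambda$. By section 3.2 it equals
that of the evaluation form $\mathrm{ev}_w\in W^*$. Inversion is trivial on $K$, so
$\Lambda$ acts on $W^*$ by transposition. Hence $\lambda\in\Lambda$ kills
$\mathrm{ev}_w$ if and only if the $K$-module $\lambda W$ vanishes at $w$, that is, on
the orbit $w+K=V^{-1}(c)$. By Lemma \ref{fibre} this means $\lambda\theta'_c=0$.

We conclude that $\theta'_c\,\theta'_{c+\delta}=0$ for all $x\neq y$, which contradicts
Lemma \ref{product}.
\end{proof}

\subsection{Existence of the quadrics}

\begin{proof}[Proof of Theorem \ref{char2}, part 1]
Take $C=X_1$, put $R=H^0(\M,\LL^2)$ and consider
$$\tau(E,E',N)=\theta(E\otimes E'\otimes N)\ \in\ R\otimes R\otimes H^0(P,4\Theta).$$
Exchanging $E$ and $E'$ multiplies $\tau$ by a scalar of square $1$, so $\tau$ is
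symmetric.

Let $F_a$ denote the absolute Frobenius. The exact sequences
$$0\ra\det E\ra E\otimes E\ra S^2E\ra0,\qquad 0\ra F_a^*E\ra S^2E\ra\det E\ra0$$
hold in families. The family $F_a^*E$ on $X_1$ is the base change of the family $F^*E$
on $X$ under the absolute Frobenius of the base. Hence \eqref{phi} gives
\begin{equation}\label{diagonal}
\tau(E,E,N)=\theta(N)^2\,\theta(F_a^*E\otimes N)
=\theta(N)^2\sum_\sigma\varphi_\sigma(E)^2\,\vartheta'_\sigma(N),
\end{equation}
where the basis $\{\vartheta'_\sigma\}$ of $H^0(P,2\Theta)$ is the Frobenius twist of the
basis $\{\vartheta_\sigma\}$ used in \eqref{phi}.

Let $\lambda$ be a linear form on $H^0(P,4\Theta)$ which factors through restriction to
some $T_{x,y}$. The family $E'\otimes N$ over $\M\times T_{x,y}$ has determinant
$\omega(y-x)$. By Proposition \ref{pfaff} the tensor $\lambda(\tau)$ lies in
$A_2\otimes R$, and by symmetry it lies in $A_2\otimes A_2$. Write it as
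$\sum c_{ij}\,q_i\otimes q_j$ with $q_i\in A_2$ and $c_{ij}=c_{ji}$. On the diagonal
$E=E'$ the terms with $i\neq j$ cancel in pairs. We compare with \eqref{diagonal} and
take square roots, which is possible since $\M$ is reduced:
$$\sum_\sigma\lambda(\theta^2\vartheta'_\sigma)^{1/2}\,\varphi_\sigma
=\sum_ic_{ii}^{1/2}\,q_i\ \in A_2.$$
By Proposition \ref{inj} the vectors $(\lambda(\theta^2\vartheta'_\sigma))_\sigma$ span
$k^{2^g}$ as $\lambda,x,y$ vary. So do their square roots, and every $\varphi_\sigma$
lies in $A_2$.
\end{proof}

\subsection{The invariant quadrics}

We now take $C=X$. For ordinary curves the next lemma was expected in \cite{lp1}
section 3. The differentiation in its proof is taken from there.

\begin{lem}\label{noquadric}
If $h^0(\kappa)\leq1$ for all theta-characteristics $\kappa$, then the multiplication
map $S^2W\ra H^0(J_1,4\Theta_1)$ is injective.
\end{lem}

\begin{proof}
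The theta group acts on $S^2W$ through a commutative quotient. So a nonzero kernel
contains an eigenvector $q$. Its polar form $\beta\in W\otimes W$ is nonzero, since
otherwise $q$ would be the square of an element of $W$. Being semi-invariant, $\beta$
descends under the isogeny $(u,w)\mapsto(u+w,u-w)$. Hence, up to a scalar,
$$\beta(u,w)=\theta_1(u+w+a)\,\theta_1(u-w+a)$$
for a $2$-torsion point $a$. From $\beta(u,u)=2q(u)=0$ we get $\theta_1(a)=0$. The
differential of the function $q(u)$ is the derivative of $\beta$ in $w$ at $w=u$, which
is $\theta_1(2u+a)\,d\theta_1(a)$ up to a unit. As $q(u)\equiv0$, the point $a$ is
singular on $\Theta_1$. By \cite{kempf} the corresponding theta-characteristic has
$h^0\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{char2}, parts 2 and 3]
By Lemma \ref{noquadric} a lifting is determined by its restriction to the Kummer
variety, so it is unique. On $J_1$ the $\varphi_\sigma$ restrict to a basis of
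$V^*H^0(J,2\Theta)=H^0(J_1,4\Theta_1)^K$. Since the multiplication map is injective and
$K$-linear, the $f_\sigma$ form a basis of $(S^2W)^K$. If $X$ is ordinary, the quadrics
of part 3 induce $V$ on the Kummer variety by \cite{lp1} Proposition 3.1. They
therefore coincide with the lifting.
\end{proof}

\begin{rem}
\begin{enumerate}
\item The hypothesis of part 2 holds for all curves of genus $2$, for all
non-hyperelliptic curves of genus $3$, and for a general curve of any genus
(\cite{lp1} Proposition 3.1).
\item It cannot be dropped. If $X$ is ordinary and has a theta-characteristic with
$h^0\geq2$, then one of the $2^g$ basic invariant quadrics $\sum v_hv_{h+\gamma}$
vanishes on the Kummer variety (\cite{lp1}, proof of Proposition 3.1). So no lifting
consists of invariant quadrics, although a lifting exists by part 1.
\end{enumerate}
\end{rem}

\section{Existence of $\tilde V$ in odd characteristic}

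\begin{thm}\label{odd}
Let $p$ be odd. Then $V$ has a lifting in each of the following cases:
\begin{enumerate}
\item $X$ has no theta-characteristic $\mu$ with $h^0(\mu)=2$;
\item $X$ is hyperelliptic;
\item $g\leq4$.
\end{enumerate}
\end{thm}

We take $C=X_1$ and $n=p\geq3$, and fix a linear form $\ell$ on $H^0(\M,\LL^n)$ which
vanishes on $A_n$. The section $s=s_\ell$ then vanishes on the direct sums of $n$ line
bundles of $P$. We study its leading term along this locus.

\subsection{Correlation functions}

For a graph $\Gamma$ with $m$ arrows let $\Phi_\Gamma(x_1,\dots,x_m;L)$ be the
coefficient of $t_1\cdots t_m$ in $s(G(t))$. These are the current correlators of
conformal field theory. Let $e_1,\dots,e_n$ be the standard basis of $\ZZ^n$, with its
usual scalar product, and put $\alpha_a=e_{j_a}-e_{i_a}$ and
$L^{\alpha_a}=L_{j_a}L_{i_a}^{-1}$. By \eqref{det}, $\Phi_\Gamma$ is a linear
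combination, over finitely many bundles $E$, of the expressions
\begin{equation}\label{wick}
\prod_j\theta(E\otimes L_j)\ \sum_{\pi\in\mathfrak S_m}\ \prod_{(a_1\dots a_r)}
\bigl(-\tr S_{a_1a_2}S_{a_2a_3}\cdots S_{a_ra_1}\bigr),
\end{equation}
where the inner product is over the cycles of $\pi$. In particular $\Phi_\Gamma=0$
unless $\sum\alpha_a=0$, which we assume from now on. Then $\Phi_\Gamma$ is a rational
section over $C^m\times P^n$ of
$$\bigotimes_j\DD(L_j)^2\otimes\bigotimes_a(\omega L^{\alpha_a})_{x_a}.$$
By its definition it is regular wherever the $x_a$ are distinct. Formula \eqref{wick}
gives its behaviour along $x_a=x_b$.
\begin{itemize}
\item[(P0)] If $j_a\neq i_b$ and $j_b\neq i_a$, there is no pole.
\item[(P1)] If $j_a=i_b$ and $j_b\neq i_a$, the pole is at most simple. Its residue is
$\pm\Phi_{\Gamma'}$, where $\Gamma'$ has the arrow $i_a\ra j_b$ in place of $a$ and $b$.
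\item[(P2)] If $j_a=i_b$ and $j_b=i_a$, the pole is at most double. Its leading
coefficient is $\pm2\Phi_{\Gamma''}$, where $\Gamma''$ is obtained by deleting $a$ and
$b$.
\end{itemize}

\begin{lem}\label{regular}
Suppose $s\neq0$. Then some $\Phi_\Gamma$ is nonzero. If $d$ is the least number of
arrows of such a graph, then all $\Phi_\Gamma$ with $d$ arrows are regular on
$C^d\times P^n$.
\end{lem}

\begin{proof}
The bundles $G(t)$ are dense in $\BB_n$. Let $d$ be the least degree in $t$ of a nonzero
term of $s(G(t))$, for all choices of $\Gamma$, $x$ and $L$. Using a family which is
smooth over $\BB_n$, we see that $s$ has multiplicity at least $d$ at
$G(0)=\bigoplus L_j$. Its part of degree $d$ is then a form $q_L$ on
$H^1(\mathrm{End}\,G(0))$, and for any graph the part of degree $d$ of $s(G(t))$ is
$q_L(\sum t_a\eta_a)$.

So for a graph with $d$ arrows, $\Phi_\Gamma$ is the full polarization of $q_L$
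evaluated at $\eta_1,\dots,\eta_d$. This is regular on $C^d$. By \eqref{det} every $t_a$
occurs in $s(G(t))$ with exponent at most $2<p$. Hence polarization does not kill the
nonzero terms of degree $d$, and some $\Phi_\Gamma$ with $d$ arrows is nonzero.
\end{proof}

\subsection{Expansion in abelian theta functions}

We single out one arrow $i\ra j$ of $\Gamma$, with vector $\alpha=e_j-e_i$ and point
$x$. We fix distinct positions $x_b$ for the other arrows, and fix $L\in P^n$. Put
$$Y=\sum_b(\alpha,\alpha_b)\,x_b,$$
a divisor of degree $-2$. For $\xi\in J$ let $L_\xi\in P^n$ be obtained from $L$ by
replacing $L_j,L_i$ with $L_j\xi,L_i\xi^{-1}$. The next lemma is an algebraic version of
the factorization of a current into a boson and a parafermion \cite{ge}.

\begin{lem}\label{expand}
Let $Z$ be a divisor on $C$ such that $\Phi_\Gamma$, as a function of $x$, has divisor
$\geq-Z$. Then
$$\Phi_\Gamma(x;L_\xi)=\sum_{N^2\cong\omega(Y)}c_N(x)\;
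\theta\bigl(\omega N^{-1}L_\xi^\alpha(-x)\bigr),\qquad c_N\in H^0(C,N(Z)).$$
For every $x$ the $2^{2g}$ theta functions of $\xi$ in this sum are linearly
independent.
\end{lem}

\begin{proof}
For $M\in P$ let $\mathcal T_M$ be the line bundle $\xi\mapsto\DD(M\xi)$ on $J$. For a
divisor $\sum n_yy$ of degree $0$ let $\langle\sum n_yy\rangle$ be the line bundle
$\xi\mapsto\bigotimes\xi_y^{n_y}$. We have
$\mathcal T_{M(Y')}=\mathcal T_M\otimes\langle-Y'\rangle$, and
$[2]^*\mathcal T_\kappa=\mathcal T_\kappa^4$ for a theta-characteristic $\kappa$.

For fixed $x$ the function $\Phi_\Gamma(x;L_\xi)$ is a section of
$\mathcal T_{L_j}^2\otimes\mathcal T_{\omega L_i^{-1}}^2\otimes\langle2x+Y\rangle$. By
the two rules above this bundle is $[2]^*\mathcal T_M$ exactly when
$M^2\cong\omega L^{2\alpha}(-2x-Y)$, that is, when $M=\omega N^{-1}L^\alpha(-x)$ with
$N^2\cong\omega(Y)$. The sections $\theta(M\xi^2)$ are eigenvectors of $J[2]$ with
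distinct characters, so they form a basis of its space of sections.

For fixed $\xi$ the function of index $N$ is a section of
$\omega N^{-1}L_\xi^\alpha$ over $C$, by Riemann's theorem, whereas $\Phi_\Gamma$ is a
section of $\omega L^\alpha_\xi(Z)$. By the see-saw principle the two line bundles on
$C\times J$ differ by the pull-back of $N(Z)$.
\end{proof}

\begin{lem}\label{generic}
Let $n_1,\dots,n_r$ be integers with $n_1$ odd and $\sum n_b\in\{0,-2\}$. For general
points $y_b$, no square root of $\omega(\sum n_by_b)$ has a nonzero section.
\end{lem}

\begin{proof}
The square roots form an \'etale $J[2]$-cover of $C^r$. When only $y_1$ moves, its
monodromy is $n_1$ times the surjection $\pi_1(C)\ra J[2]$. So the cover is irreducible,
and it suffices to find one point of it with $h^0=0$. When all $y_b$ equal $y$, the
square roots are the bundles $\kappa$, or the bundles $\kappa(-y)$, with
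$\kappa^2\cong\omega$. Some $\kappa$ has $h^0=0$, because the functions
$\theta(\kappa\xi^2)$ span the base-point-free system $|4\Theta|$.
\end{proof}

\subsection{The leading term}

Let $\Phi_2(x,y;L)$ be the function attached to the graph with arrows $1\ra2$ at $x$ and
$2\ra1$ at $y$.

\begin{prop}\label{lead}
Suppose $s\neq0$. Then $\Phi_2$ is regular and nonzero, and for general $y$
\begin{equation}\label{two}
\Phi_2(x,y;L_\xi)=\sum_{\mu^2\cong\omega,\ h^0(\mu)=2}c_\mu(x)\,
\theta\bigl(\mu L^\alpha_\xi(y-x)\bigr),\qquad c_\mu\in H^0(\mu(-y)).
\end{equation}
\end{prop}

\begin{proof}
Let $d$ be as in Lemma \ref{regular}. We have $d>0$ since $\ell$ vanishes on $A_n$.

Suppose that a graph with $d$ arrows contains two arrows with exactly one common vertex.
Single out one of them. Then $Y$ has a coefficient $\pm1$ and we may take $Z=0$. By
Lemmas \ref{expand} and \ref{generic} the function of this graph is zero. So if $\Gamma$
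has $d$ arrows and $\Phi_\Gamma\neq0$, any two arrows of $\Gamma$ have equal or disjoint
sets of vertices. Since $\sum\alpha_a=0$, each arrow occurs as often as its opposite.

Assume that $d>2$, so that $d\geq4$, and that $\Gamma$ has an arrow $1\ra2$ at $y$. If
some arrow of $\Gamma$ avoids $\{1,2\}$, call its vertices $3$ and $4$. Otherwise let $3$
be any third vertex. Let $\Gamma^+$ be obtained by replacing the chosen arrow with
$1\ra3$ at $x$ and $3\ra2$ at $y$. The poles of $\Phi_{\Gamma^+}$ in $x$ are of type
(P1), and we examine their residues.
\begin{itemize}
\item At $y$ the residue is $\pm\Phi_\Gamma$.
\item At an arrow $3\ra4$, the graph of the residue contains $1\ra4$ and $2\ra1$.
\item At an arrow $2\ra1$, it contains $2\ra3$ and an arrow with vertices $\{1,2\}$ or
$\{3,4\}$.
\end{itemize}
In the last two cases the residue vanishes by the previous paragraph. So we may take
$Z=y$. The divisor $Y+2y$ has degree $0$ and coefficient $1$ at $y$. By Lemmas
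\ref{expand} and \ref{generic} we get $\Phi_{\Gamma^+}=0$, hence $\Phi_\Gamma=0$, a
contradiction. Thus $d=2$, and $\Phi_2$ is regular and nonzero.

\bigskip

Lemma \ref{expand} with $Y=-2y$ and $Z=0$ now gives \eqref{two}, with the sum taken over
all theta-characteristics $\mu$. If $h^0(\mu)\leq1$, then $c_\mu=0$ because $y$ is
general.

Let $h^0(\mu)\geq3$. Add arrows $1\ra2$ at $x'$ and $2\ra1$ at $y'$, and expand the
resulting function in the variable $x'$. Here $Y=2x-2y-2y'$ and $Z=2y+2y'$. The
coefficient of index $N=\mu(x-y-y')$ lies in $H^0(\mu(x+y+y'))$, which equals
$H^0(\mu)$ for general $x,y,y'$ by Riemann-Roch. So, as a rational section of $N$, it
has no double pole at $x'=y'$. At $x'=y'$ the theta function of index $N$ becomes
$\theta(\mu L_\xi^\alpha(y-x))$. By (P2) and the linear independence in Lemma
\ref{expand} we obtain $2c_\mu(x)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{odd}}

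We must show that $\ell(\varphi_\sigma)=0$. By \eqref{phi} this holds if $s=0$. In case 1
the sum \eqref{two} is empty, so $s=0$.

\subsubsection{Hyperelliptic curves}

Let $\iota$ be the hyperelliptic involution. For $L\in P$ we have
$\iota^*L\cong\omega L^{-1}$, so $\theta(\iota^*E\otimes L)=\theta(E\otimes L)$ by Serre
duality. This lifts $\iota$ to an involution of $\LL$ fixing $A_1$ pointwise. Since
$\iota$ commutes with $F$, the same argument on $X$ shows that $\iota$ multiplies all
the $\varphi_\sigma$ by one scalar. Evaluating at $E=\cO^2$, where neither $v$ nor
$\varphi$ vanishes, we see that this scalar is $1$. Replacing $\ell$ by
$\frac12(\ell+\iota^*\ell)$, we may therefore assume that $\ell$ is invariant. Suppose
that $s\neq0$.

Fix a general $L\in P^n$. By \eqref{wick}, $\Phi_2$ is a linear combination of sums
$\tau_E+\tau_{\iota^*E}$, where
$$\tau_E(x,y)=\tr S_{L_2}(x,y)S_{L_1}(y,x).$$
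The pull-back of $E\otimes L_j$ by $\iota$ is the Serre dual of $\iota^*E\otimes L_j$. By
section 2.2, isomorphisms $\iota^*L_j\cong\omega L_j^{-1}$ thus lift the involution
$(x,y)\mapsto(\iota y,\iota x)$ to an involution $\rho$ of
$\omega L^\alpha\boxtimes\omega L^{-\alpha}$ such that $\rho\,\tau_E=\tau_{\iota^*E}$ for
all $E$. So $\Phi_2$ is $\rho$-invariant.

The section $\tau_{\cO^2}$ is invariant too. It does not vanish along the fixed curve
$x=\iota y$, because $L_2(y-x)$ and $L_1(x-y)$ have no sections at a general point of
that curve. Hence $\rho$ acts trivially on the fibres over the fixed curve, and $\Phi_2$
vanishes to even order along it.

On the other hand, a theta-characteristic with $h^0(\mu)=2$ is the hyperelliptic pencil
plus a fixed divisor. So every nonzero $c_\mu$ in \eqref{two} has a simple zero at
$x=\iota y$. The theta functions in \eqref{two} are linearly independent there, so
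$\Phi_2$ vanishes to order exactly one. This contradiction proves case 2.

\subsubsection{Curves of genus at most $4$}

The only curves not yet covered are the non-hyperelliptic curves of genus $4$ with a
theta-characteristic $\mu$ such that $h^0(\mu)=2$. The canonical curve then lies on a
quadric cone, $\mu$ is unique, and $|\mu|$ is a separable base-point-free pencil of
degree $3$. Write $y+R_y$ for its member through $y$. Suppose that $s\neq0$. By
\eqref{two}, $\Phi_2(x,y;L)=0$ for $x\in R_y$.

Let $\Phi_3$ be attached to the arrows $1\ra3$ at $x$, $3\ra2$ at $y$ and $2\ra1$ at
$z$. In the variable $x$ we have $Y=-y-z$. The poles are simple, and up to sign and
renumbering of the $L_j$ their residues are $\Phi_2(y,z;L)$.

First let $y+z+w$ be a general member of $|\mu|$. Both residues vanish, so we may take
$Z=0$. The system $|\omega(-y-z)|=|\mu|+w$ contains no divisor divisible by $2$: such a
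divisor would contain $w$ twice, hence would be $y+z+2w$. So no square root of
$\omega(Y)$ has a section, and $\Phi_3=0$ for $z\in R_y$ by Lemma \ref{expand}. By cyclic
symmetry $\Phi_3$ also vanishes for $x\in R_y$ and for $x\in R_z$.

Now let $y,z$ be general. We may take $Z=y+z-R_y-R_z$. Then
$N(Z)^2\cong\omega^{-1}(3y+3z)$ is nontrivial of degree $0$. So $\Phi_3=0$ by Lemma
\ref{expand}, and taking residues gives $\Phi_2=0$. This contradicts Proposition
\ref{lead} and finishes the proof. \qed

\begin{rem}
For an arbitrary curve, Proposition \ref{lead} shows that any obstruction to a lifting
is carried by the pencils $\mu$ of \eqref{two}. We have not been able to exclude such an
obstruction for all non-hyperelliptic curves of genus $g\geq5$, and we know no example
where it occurs.
\end{rem}

\section{Equations of $\tilde V$ in characteristic $3$}

Let $p=3$, $J=JX$ and $J_1=JX_1$. The isogeny $V$ identifies $J_1[2]$ with $J[2]$,
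compatibly with the Weil pairings. We choose theta coordinates
$(v_\sigma)_{\sigma\in\FF_2^g}$ on both $|2\Theta|$ and $|2\Theta_1|$, in which this
group acts in the same way through the finite Heisenberg group $\HH$ generated by
$$v_\sigma\mapsto v_{\sigma+a},\qquad v_\sigma\mapsto(-1)^{b\cdot\sigma}v_\sigma
\qquad(a,b\in\FF_2^g).$$
Equating coordinates defines an isomorphism $\alpha:|2\Theta|\ra|2\Theta_1|$.

Let $B=F_*\cO_X/\cO_{X_1}$. This rank $2$ bundle has determinant $\omega$ and admits a
theta divisor, and $F^*B$ is not semi-stable (\cite{ray} section 4.1).

\begin{thm}\label{char3}
Suppose that $V$ has a lifting, as it does in the cases of Theorem \ref{odd}. After
changing the coordinates on $|2\Theta|$ by an element of $\HH$, there is an
$\HH$-invariant quartic $Q$ on $|2\Theta_1|$ with the following properties.
\begin{enumerate}
\item The $2^g$ partial derivatives of $Q$ form a lifting of $V$.
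\item The map $\alpha$ sends the $2^{2g}$ points $D(\eta\oplus\eta)$, $\eta\in J[2]$,
onto the points $D(B\otimes\kappa^{-1})$, where $\kappa$ runs over the
theta-characteristics of $X_1$.
\item The hypersurface $Q=0$ is singular at these points and contains $\alpha(\kum_X)$.
\end{enumerate}
\end{thm}

\begin{proof}
Part 1 uses the averaging argument of \cite{d2} and, as in \cite{lp2}, van Geemen's
relation between cubics and quartics \cite{vg}. Let $\HH$ act on $\LL$ so that $v$ is
equivariant. As $V$ commutes with tensoring by $2$-torsion points, we have
$\varphi\circ\gamma=\chi(\gamma)\,\gamma\circ\varphi$ for a character $\chi$ of $\HH$.
Every character of $\HH$ is the commutator with some element of $\HH$. Changing the
target coordinates by this element, we get $\chi=1$.

The order of $\HH$ is prime to $3$, so averaging gives an $\HH$-equivariant lifting. It
has the form
$$f_\sigma=\sum_{a,b}c_{ab}\,v_{\sigma+a}\,v_{\sigma+b}\,v_{\sigma+a+b}.$$
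The invariant quartic $Q=\sum v_\sigma f_\sigma$ satisfies
$\partial Q/\partial v_\sigma=4f_\sigma=f_\sigma$.

\bigskip

Part 2 is an equality of two $\HH$-orbits. It does not involve the lifting and is
preserved under specialization, so we may assume that $X$ is general. Then $X$ is
ordinary \cite{ko}. Moreover monodromy permutes the even theta-characteristics
transitively (\cite{dm} section 5), and one of them has $h^0=0$. So case 1 of Theorem
\ref{odd} applies, and part 1 holds for $X$.

Let $\nu=(\nu_\sigma)$ be the coordinates of $D(\cO_X^2)$. For $u\in J_1$ let $v(u)$ be
the coordinates of $D(u\oplus u^{-1})$. We claim that
\begin{equation}\label{dirac}
\sum_\sigma\nu_\sigma v_\sigma(a)=0\qquad\text{for all } a\in\ker V,\ a\neq0.
\end{equation}
Normalize $v(u)$ by dividing by a linear form which is nonzero at $v(0)$ and $v(a)$. Let
$Z_1$ be the divisor of this form on $J_1$. The vector $w(u)=f(v(u))$ represents the
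image of $Vu$ in $\kum_X$, so $w(a)$ is a nonzero multiple of $\nu$. The Hessian of $Q$
is symmetric, so Euler's formula for the cubics $f_\sigma$ gives
$$\sum_\sigma v_\sigma\,dw_\sigma=0.$$
Choose $\rho$ with $\nu_\rho\neq0$. The ratios $w_\sigma/w_\rho$ are pull-backs under $V$
of even functions regular at $0$, so their differentials vanish at $a$. It follows that
$$\Bigl(\sum_\sigma v_\sigma(a)w_\sigma(a)\Bigr)\,d\log w_\rho(a)=0.$$

To prove \eqref{dirac} it remains to see that $d\log w_\rho(a)\neq0$. The function
$w_\rho$ is even, so $d\log w_\rho(0)=0$. Its divisor has the form $V^*Z-3Z_1$. Hence
$w_\rho(u+a)/w_\rho(u)$ has divisor $3(Z_1-T_a^*Z_1)$, where $T_a$ is translation by
$a$. The logarithmic differential of this quotient is thus regular, hence translation
invariant. If it were zero, the quotient would be a cube and $Z_1\sim T_a^*Z_1$, forcing
$2a=0$. So its value at $0$, which is $d\log w_\rho(a)$, is nonzero.

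Raynaud's divisor $\Theta_B=\{u\in J_1\ |\ h^0(B\otimes u)>0\}$ belongs to the same
linear system as the divisor $\sum\nu_\sigma v_\sigma(u)=0$. It also contains the nonzero
points $a$ of $\ker V$, since $h^0(a)=0$ and $h^0(F_*\cO_X\otimes a)=1$ (Raynaud's Dirac
property, see \cite{tong}). To conclude that the two divisors coincide, it suffices to
show that no nonzero $\psi\in H^0(J_1,2\Theta_1)$ vanishes on all of $\ker V$. The
product of $\psi$ with a general translate of $\theta_1$ is a section of $V^*\Theta'$,
with $\Theta'$ a general translate of $\Theta$. Then $\theta'_0$ is a unit, and Lemma
\ref{fibre} gives the assertion.

Finally, a point $\nu'\in|2\Theta_1|$ defines a divisor on $J_1$ in two ways: by
translation by $\kappa^{-1}$, and by the equation $\sum\nu'_\sigma v_\sigma(u)=0$. Both
constructions are $J_1[2]$-equivariant projective isomorphisms, so they differ by an
element of $\HH$. The first sends $D(B\otimes\kappa^{-1})$ to $\Theta_B$. Hence $\nu$
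lies in the $\HH$-orbit of $D(B\otimes\kappa^{-1})$, which proves part 2.

\bigskip

We return to the given curve $X$. Since $F^*B$ is not semi-stable, all the $f_\sigma$
vanish at $D(B\otimes\kappa^{-1})$. So $Q$ is singular at these points, and in particular
at $\nu$. The quartic $Q$ is a linear combination of the squares
$\langle v,\gamma v\rangle^2$, where $\langle\,,\rangle$ is the standard bilinear form
and $\gamma\in\HH$ is symmetric. Indeed
$$\sum_\sigma v_\sigma v_{\sigma+a}v_{\sigma+b}v_{\sigma+a+b}
=2^{-g}\sum_c(-1)^{b\cdot c}\Bigl(\sum_\sigma(-1)^{c\cdot\sigma}v_\sigma
v_{\sigma+a}\Bigr)^2.$$
For $u\in J$ let $\nu(u)$ be a coordinate vector of its image in $\kum_X$. Riemann's
relations, valid in odd characteristic \cite{mum2}, give for a suitable scaling of
$\nu(2u)$ and all $\gamma$
$$\langle\nu(u),\gamma\nu(u)\rangle^2=\langle\nu,\gamma\nu\rangle\,
\langle\nu,\gamma\nu(2u)\rangle.$$
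Therefore
$$4\,Q(\nu(u))=\sum_\sigma\frac{\partial Q}{\partial v_\sigma}(\nu)\,\nu_\sigma(2u)=0.
\qedhere$$
\end{proof}

\begin{rem}
For $g=2$ part 3 forces $Q$ to be the equation of the quartic surface $\alpha(\kum_X)$,
and we recover the polar description of \cite{lp2} Theorem 6.1. For a general curve of
genus $3$ the hypersurface $Q=0$ is a Coble quartic, by \cite{d2}.
\end{rem}

\end{document}
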